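\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\br}{\mathbf r}

\title[Positive normalized solutions of repulsive systems]
{Infinitely many positive normalized solutions of repulsive nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $\mu_1,\dots,\mu_k>0$, we study the solutions $\lambda_i\in\R$, $v_i\in H^1(\R^3)$ of
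\[
-\Delta v_i+\lambda_iv_i=\sum_{j=1}^k\beta_{ij}v_iv_j^2,\quad v_i>0\ \text{ in }\R^3,
\qquad \int_{\R^3}v_i^2\dd x=\mu_i,\qquad i=1,\dots,k,
\]
where $k\ge2$, $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$. We prove that there are infinitely many solutions whenever $\beta_{ij}<0$ for $i\ne j$, with no restriction on the number of equations, on the masses or on the size of the coefficients. More generally, it is enough that one component repels all the others and that the remaining couplings are at most weakly attractive. Such a result was known for two equations with equal masses, equal self-interactions and strong repulsion. In our solutions one component stays close to a soliton, while the others split into many thin spikes placed on large concentric circles.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Bose--Einstein condensates and incoherent optical beams are modelled by the equations
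$\mathrm i\partial_t\Phi_i+\Delta\Phi_i+\sum_j\beta_{ij}|\Phi_j|^2\Phi_i=0$. Their solitary waves $\Phi_i=e^{\mathrm i\lambda_it}v_i(x)$ correspond to solutions $(\lambda_i,v_i)\in\R\times H^1(\R^N)$ of
\begin{equation}\label{sys}
-\Delta v_i+\lambda_iv_i=\sum_{j=1}^k\beta_{ij}v_iv_j^2\ \text{ in }\R^N,\qquad i=1,\dots,k.
\end{equation}
Since the evolution conserves the mass of each component, one prescribes
\begin{equation}\label{mass}
\int_{\R^N}v_i^2\dd x=\mu_i>0,\qquad i=1,\dots,k,
\end{equation}
and regards the frequencies $\lambda_i$ as unknowns. We always assume $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$. A coupling $\beta_{ij}$, $i\ne j$, is \emph{attractive} if it is positive and \emph{repulsive} if it is negative. A solution is \emph{positive} if all the $v_i$'s are. Unless otherwise stated, $N=3$.

\medskip

Solutions of \eqref{sys}--\eqref{mass} are the critical points of
\[
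J(\mathbf v):=\frac12\sum_{i=1}^k\int|\nabla v_i|^2-\frac14\sum_{i,j=1}^k\beta_{ij}\int v_i^2v_j^2
\]
under the constraints \eqref{mass}. For $N=3$ the problem is $L^2$-supercritical: $J$ is not bounded below on the constraint, and Palais--Smale sequences may lose mass, even among radial functions. By the Pohozaev identity, every solution satisfies
\begin{equation}\label{poho}
J(\mathbf v)=\frac12\sum_{i=1}^k\lambda_i\mu_i .
\end{equation}

For $k=1$ there is exactly one positive solution up to translations \cite{gnn,kwong}. For attractive systems, positive solutions were obtained in various ranges of the parameters by Bartsch, Jeanjean and Soave \cite{bjs} and by Bartsch, Zhong and Zou \cite{bzz}. See also Mederski and Szulkin \cite{ms} for $k$ equations with large couplings.

In the repulsive regime the reference results are due to Bartsch and Soave and concern $k=2$. In \cite{bs17} they find \emph{one} positive solution for all masses and all $\beta_{12}<0$. In \cite{bs19} they find \emph{infinitely many} when
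\begin{equation}\label{bs}
\mu_1=\mu_2,\qquad\beta_{11}=\beta_{22},\qquad\beta_{12}\le-\beta_{11}.
\end{equation}
Their minimax argument rests on the invariance under $(v_1,v_2)\mapsto(v_2,v_1)$, and for $\beta_{12}$ slightly above $-\beta_{11}$ it provides a finite number of solutions. This leaves open whether infinite multiplicity survives without the exchange symmetry, and whether it holds for weak repulsion. For $k\ge3$ repulsive equations with arbitrary masses, we know of no result giving even one positive solution.

\medskip

Other results are available when potentials $V_i(x)$ are added to \eqref{sys}. Noris, Tavares and Verzini \cite{ntv} treat trapping potentials and small masses. Building on \cite{ppvv}, Huang, Pistoia, Troestler and Wang \cite{hptw} prescribe only the total mass and use a Lyapunov--Schmidt reduction to find solutions concentrating at a critical point of a combination of the potentials. Multi-peak versions are given in \cite{hllw}. Guo, Li and Song \cite{gls} prescribe both masses of a repulsive system of two equations and find spikes at critical points of the potentials. In dimension three, these constructions need small masses or small self-interactions.

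\medskip

Here we show that a reduction can be carried out for \eqref{sys}--\eqref{mass} itself, with no potential and with all the data fixed. Our only assumption is that, after relabelling the components,
\begin{equation}\label{hyp}
\beta_{1j}<0\ \text{ for }2\le j\le k,\qquad
\beta_{ij}<\min\{\beta_{ii},\beta_{jj}\}\ \text{ for }2\le i<j\le k.
\end{equation}
This holds for \emph{every} repulsive system, and also for a class of systems with mixed couplings.

To describe the solutions, let $U\in H^1(\R^3)$ be the positive radial solution of $-\Delta U+U=U^3$, and let $\gamma:=\int U^2$. Given positive integers $q_1=1,q_2,\dots,q_k$, set
\begin{equation}\label{Uj}
\kappa_j:=\frac{q_j\gamma}{\beta_{jj}\mu_j},\qquad U_j(x):=\frac{\kappa_j}{\sqrt{\beta_{jj}}}\,U(\kappa_jx).
\end{equation}
Then $-\Delta U_j+\kappa_j^2U_j=\beta_{jj}U_j^3$ and $\int U_j^2=\mu_j/q_j$. For an integer $m\geq 2$, let
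$e_n:=(\cos\frac{2\pi n}m,\sin\frac{2\pi n}m,0)$, $n=0,\dots,m-1$.

\begin{theorem}\label{main}
Let $N=3$, $k\ge2$, and assume \eqref{hyp}. Then, for any $\mu_1,\dots,\mu_k>0$, problem \eqref{sys}--\eqref{mass} has a sequence of positive nonradial solutions whose energies tend to $+\infty$.

More precisely, there exist $q_2,\dots,q_k$ such that for every large integer $m$ there is a positive solution with the following behaviour as $m\to\infty$.
\begin{itemize}
\item[(i)] $v_1\to U_1$ in $H^1(\R^3)$ and $\lambda_1\to\kappa_1^2$.
\item[(ii)] For $j=2,\dots,k$ we have $\lambda_j=\kappa_j^2m^2+\cO(1)$ and
\[
v_j(x)=m\sum_{s=1}^{q_j}\sum_{n=0}^{m-1}U_j\bigl(m(x-r_{j,s}e_n)\bigr)+m\,\phi_j(mx),
\]
where $\|\phi_j\|_{H^2}=\cO(m^{-3/2})$, any two radii differ by at least $m^{-1/2}$, and
\[
r_{j,s}\sim\frac{\log m}{\pi\kappa_j-\kappa_1}.
\]
\end{itemize}
\end{theorem}

Some repulsion is necessary, and the theorem has no analogue in the $L^2$-critical dimension.

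\begin{proposition}\label{sharp}
\begin{itemize}
\item[(i)] Let $N=3$ and $\beta_{ij}>0$ for all $i,j$. For fixed masses, $J$ is bounded on the set of positive solutions of \eqref{sys}--\eqref{mass}.
\item[(ii)] Let $N=2$ and let the couplings be arbitrary. For almost every $(\mu_1,\dots,\mu_k)$, problem \eqref{sys}--\eqref{mass} has no solution with $\lambda_1,\dots,\lambda_k>0$.
\end{itemize}
\end{proposition}

For two uncoupled equations, the masses determine the energy of a positive solution. Hence for $k=2$ we get a complete answer.

\begin{corollary}
Let $N=3$, $k=2$, and let $\beta_{11},\beta_{22},\mu_1,\mu_2>0$ be arbitrary. Then \eqref{sys}--\eqref{mass} has positive solutions of arbitrarily large energy if and only if $\beta_{12}<0$.
\end{corollary}

In particular, none of the three conditions in \eqref{bs} is needed. Some remarks on the proof are in order.

\begin{remark}
The small parameter is produced by the constraint. If a fixed mass is shared among a number of spikes of order $m$, each of them has width of order $1/m$. On a circle of radius $r$, the attraction between $m$ spikes of $v_j$ contributes roughly $-m^2e^{-2\pi\kappa_jr}$ to the energy. The repulsion by the tail of $v_1$ contributes roughly $e^{-2\kappa_1r}$. The two effects balance at the radius in Theorem \ref{main}, whatever the size of $\beta_{1j}<0$, provided $\pi\kappa_j>\kappa_1$. Using $q_j$ circles makes $\kappa_j$ as large as we wish, and this removes any condition on the masses.
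\end{remark}

\begin{remark}
The main difficulty is that the coupling is not perturbative. The potential $|\beta_{1j}|v_j^2$ has height $m^2$ on balls of radius $1/m$, so it changes $v_1$ at leading order exactly where the force has to be computed. We do not expand $v_1$ there. We only prove two-sided bounds for it, and use the oddness of the gradient of the Green function to cancel the large self-forces. Moreover, the $q_j$ circles of one component all tend to have the same radius. They are kept apart by an interaction transmitted by $v_1$, whose sign is found in Lemma \ref{inter}.
\end{remark}

\begin{remark}
Several ideas come from problems with fixed frequencies. Wei and Yan \cite{wy} used the number of spikes on a circle as the parameter of a reduction. Polygons of spikes of one component around a bump of the other were found by Lin and Wei \cite{lw} for small repulsion; see also Kwon, Lee and Lee \cite{kll} for systems with a potential. In \cite{ppvv2,gpw} a non-concentrating component acts as a potential for the spikes of the others. Our arrangement of nearby circles is analogous to the clusters at a maximum of the potential of Kang and Wei \cite{kw}. The subsolution in Lemma \ref{near} gives an exponential lower bound of the type proved by Grigor'yan and Hansen \cite{gh}.
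\end{remark}

\begin{remark}
The solutions in \cite{bs17,bs19} are radial, and we do not address the number of radial solutions. Mixed couplings which do not satisfy \eqref{hyp} are not covered either.
\end{remark}

In Section \ref{s2} we reduce the problem to a system of equations for the radii, which is solved in Section \ref{s3}. Proposition \ref{sharp} is proved in Appendix \ref{app}.

\medskip

\emph{Notation.} We write $\|\cdot\|_s$ for the $L^s$ norm and $\ell:=\log m$. The relations $f\lesssim g$ and $f=\cO(g)$ mean $|f|\le Cg$. The relation $f\asymp g$ means $C^{-1}g\le f\le Cg$, with $g>0$. In Sections \ref{s2} and \ref{s3} the integer $m$ is large, constants do not depend on $m$ or on the radii, and $o(1)$ is uniform with respect to the radii.

\section{Reduction to a finite dimensional problem}\label{s2}

\subsection{Preliminaries}

We use the following classical facts \cite{gnn,kwong,we}. As $r\to\infty$, $re^rU(r)$ has a finite positive limit and $U'(r)/U(r)\to-1$. The kernel of $-\Delta+1-3U^2$ in $H^1(\R^3)$ is spanned by $\partial_1U,\partial_2U,\partial_3U$. In particular $|\nabla U_j|\lesssim U_j\lesssim e^{-\kappa_j|y|}/(1+|y|)$. For $j=1,\dots,k$ set
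\[
L_j^0:=-\Delta+\kappa_j^2-3\beta_{jj}U_j^2,\qquad Y_j:=\frac{U_j+y\cdot\nabla U_j}{2\kappa_j^2}.
\]
Differentiating the equation of $U_j$ with respect to $\kappa_j$, and integrating by parts, we get
\begin{equation}\label{Y}
L_j^0Y_j=-U_j,\qquad\int U_jY_j=-\frac1{4\kappa_j^2}\int U_j^2\ne0 .
\end{equation}
From now until the end of Section \ref{s3}, the indices $i,j$ range over $\{2,\dots,k\}$.

\medskip

\emph{The parameters.} As $q_j$ varies, $\kappa_j$ runs through an arithmetic progression. We can therefore choose $q_2,\dots,q_k$ so that $\kappa_2,\dots,\kappa_k$ are pairwise distinct, larger than $4\kappa_1$, and have ratios as close to $1$ as we wish. By \eqref{hyp}, we fix them so that
$\beta_{ij}^+\max\{1,\kappa_i^2/\kappa_j^2\}\le\theta\beta_{ii}$ for $i\ne j$, with some $\theta\in(0,1)$. The operator $-\Delta+\kappa_i^2-\beta_{ii}U_i^2$ is nonnegative, because it annihilates $U_i>0$. Hence
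\begin{equation}\label{coerc}
\beta_{ij}^+\int U_i^2\zeta^2\le\theta\int\bigl(|\nabla\zeta|^2+\kappa_j^2\zeta^2\bigr)
\qquad\text{for }i\ne j,\ \zeta\in H^1(\R^3).
\end{equation}
Let $\alpha_j:=1/(\pi\kappa_j-\kappa_1)$. These numbers are distinct, $\pi\kappa_j\alpha_j>1$ and $\kappa_1\alpha_j<1/10$. We fix $\eta,\sigma>0$ so small that the intervals $[\alpha_j-\eta,\alpha_j+\eta]\subset(0,\infty)$ are disjoint and
\begin{equation}\label{eta}
\pi(\kappa_j-\sigma)(\alpha_j-\eta)>1,\qquad\kappa_1(\alpha_j+\eta)<\frac1{10}.
\end{equation}

\emph{Rings and spikes.} The \emph{rings} of the $j$-th component are the elements of $\A_j:=\{(j,s):1\le s\le q_j\}$, and $\A:=\bigcup_j\A_j$. Their radii $\br=(r_a)_{a\in\A}$ vary in the compact convex set
\begin{equation}\label{K}
\K:=\bigl\{\br:\ (\alpha_j-\eta)\ell\le r_{j,s}\le(\alpha_j+\eta)\ell,\quad r_{j,s+1}-r_{j,s}\ge m^{-1/2}\bigr\}.
\end{equation}
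A \emph{spike} is a pair $p=(a,n)$ with $a\in\A$ and $0\le n<m$. We then write $p\in a$, and $p\in\cP_j$ if $a\in\A_j$. For such a spike we set
\[
e_p:=e_n,\qquad\xi_p:=r_ae_p,\qquad y_p:=m\xi_p,\qquad Q_p:=U_j(\cdot-y_p),\qquad Z_p:=-e_p\cdot\nabla Q_p ,
\]
and we define
\[
W_j:=\sum_{p\in\cP_j}Q_p,\qquad Z_a:=\sum_{p\in a}Z_p,\qquad
P_0(x):=m^2\sum_j|\beta_{1j}|W_j^2(mx).
\]
Points $y_p$ on different rings are at distance at least $m^{1/2}$. On the ring $a$, points which are $n$ steps apart are at distance $d_{a,n}:=2mr_a\sin(\pi n/m)$. We have
\[
d_{a,1}=2\pi r_a+o(1),\qquad d_{a,n}=d_{a,m-n}\ge4nr_a\quad\text{for }1\le n\le m/2 .
\]
Since $8>2\pi$, for every fixed $\nu>0$ it follows that
\begin{equation}\label{sum}
\sum_{n=1}^{m-1}e^{-\nu d_{a,n}}\asymp e^{-2\pi\nu r_a}.
\end{equation}
The balls $D_p:=B(y_p,\frac9{20}d_{a,1})$, $p\in a\in\A$, are pairwise disjoint. The overlaps between spikes will be estimated by means of
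\[
H:=\sum_{p\ne p'}Q_pQ_{p'},\qquad\Theta(y):=\sum_pe^{-\sigma|y-y_p|},
\]
where the sums involve the spikes of all the components.

\begin{lemma}\label{basic}
We have
\begin{equation}\label{H}
W_j\lesssim\Theta,\qquad H\lesssim m^{-2}\Theta,\qquad
\sum_pQ_p^2\mathbf 1_{\R^3\setminus D_p}\lesssim m^{-9/5}\Theta,
\end{equation}
and $\|\Theta\|_s\lesssim m^{1/s}$ for $1\le s\le\infty$. Moreover
\begin{equation}\label{kato}
\sup_{x\in\R^3}\int\frac{P_0(z)}{|x-z|^s}\dd z\lesssim m^{s-1},\qquad s=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y\in\R^3$ and a ring $a$, and consider the point $y_p$ of that ring which is closest to $y$. The points which are $n\le m/2$ steps away from it are at distance at least $d_{a,n}/2\ge2nr_a$ from $y$. Hence
\begin{equation}\label{harm}
\sum_p\frac1{1+|y-y_p|}\lesssim1+\sum_{n=1}^m\frac1{n\ell}\lesssim1 .
\end{equation}
This gives $\|\Theta\|_\infty\lesssim1$. Clearly $\|\Theta\|_1\lesssim m$, and the other norms follow by interpolation. It is also clear that $W_j\lesssim\Theta$. Thus $W_j^2\lesssim\Theta$, and the integral in \eqref{kato} is at most
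\[
Cm^{s-1}\int\frac{\Theta(y)}{|mx-y|^s}\dd y\lesssim m^{s-1}\sum_p\frac1{(1+|mx-y_p|)^s}\lesssim m^{s-1}.
\]
Next, let $p\in a\in\A_j$. By \eqref{eta}, $e^{-2\pi(\kappa_j-\sigma)r_a}\le m^{-2}$. If $p'\in a$, the triangle inequality gives
\[
Q_pQ_{p'}\lesssim e^{-(\kappa_j-\sigma)|y_p-y_{p'}|}e^{-\sigma|y-y_p|}.
\]
If $p'\notin a$, the same holds with the first factor replaced by $e^{-c\sqrt m}$, for some $c>0$. The bound on $H$ now follows from \eqref{sum}. Finally, outside $D_p$,
\[
Q_p^2\lesssim e^{-\frac9{10}(\kappa_j-\sigma)d_{a,1}}e^{-\sigma|y-y_p|}\lesssim m^{-9/5}e^{-\sigma|y-y_p|}.\qedhere
\]
\end{proof}

\emph{The ansatz.} We look for a solution of the form
\begin{equation}\label{ansatz}
\begin{aligned}
v_1&=u:=U_1+\psi,&\lambda_1&=\kappa_1^2+t_1,\\
v_j(x)&=m\,w_j(mx),\quad w_j:=W_j+\phi_j,\qquad&\lambda_j&=m^2(\kappa_j^2+t_j).
\end{aligned}
\end{equation}
All the functions are required to be invariant under the rotation of angle $2\pi/m$ about the $x_3$-axis and under the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. The subscript $\mathrm{sym}$ denotes the corresponding subspaces. The functions $W_j$ and $Z_a$ have these symmetries. Set $\tilde u(y):=m^{-1}u(y/m)$ and
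\begin{align*}
P(x)&:=m^2\sum_j|\beta_{1j}|w_j^2(mx),\\
S_j&:=-\Delta w_j+(\kappa_j^2+t_j)w_j-\sum_i\beta_{ij}w_i^2w_j-\beta_{1j}\tilde u^2w_j .
\end{align*}
We first solve, for each $\br\in\K$ and with additional unknowns $c_a\in\R$, the problem
\begin{equation}\label{aux}
\left\{
\begin{aligned}
&-\Delta u+\lambda_1u+Pu=\beta_{11}u^3,\qquad\int u^2=\mu_1,\\
&S_j=\sum_{a\in\A_j}c_aZ_a,\qquad\int w_j^2=m\mu_j,\qquad\int Z_a\phi_j=0\quad(a\in\A_j).
\end{aligned}\right.
\end{equation}
We then choose $\br$ so that
\begin{equation}\label{red}
F_a(\br):=m^2\int S_jZ_a=0\qquad\text{for all }j\text{ and all }a\in\A_j .
\end{equation}
Together, \eqref{aux} and \eqref{red} give $\|S_j\|_2^2=\sum_ac_a\int S_jZ_a=0$. Then \eqref{ansatz} solves \eqref{sys}--\eqref{mass}.

\subsection{The linear theory}

Let
\[
L_j:=-\Delta+\kappa_j^2-3\beta_{jj}W_j^2-\sum_{i\ne j}\beta_{ij}W_i^2 .
\]
We define $\mathcal L_1:H^1_{\rm sym}\times\R\to H^{-1}_{\rm sym}\times\R$ and
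$\mathcal L_j:H^2_{\rm sym}\times\R\times\R^{\A_j}\to L^2_{\rm sym}\times\R\times\R^{\A_j}$ by
\begin{align*}
\mathcal L_1(\psi,t)&:=\Bigl(L_1^0\psi+P_0\psi+tU_1,\ \int U_1\psi\Bigr),\\
\mathcal L_j(\phi,t,c)&:=\Bigl(L_j\phi+tW_j-\sum_{a\in\A_j}c_aZ_a,\ \frac1{\sqrt m}\int W_j\phi,\
\Bigl(\frac1{\sqrt m}\int Z_a\phi\Bigr)_{a\in\A_j}\Bigr).
\end{align*}
The target spaces carry their usual norms. On the domains we use
\[
\|(\psi,t)\|:=\|\psi\|_{H^1}+|t|,\qquad\|(\phi,t,c)\|:=\|\phi\|_{H^2}+\sqrt m\,(|t|+|c|).
\]

\begin{proposition}\label{linear}
For $m$ large and $\br\in\K$, the operators $\mathcal L_1,\dots,\mathcal L_k$ are invertible, with uniformly bounded inverses.
\end{proposition}

\begin{proof}
Each of them is a compact perturbation of an isomorphism. So it suffices to exclude a sequence $m\to\infty$, $\br\in\K$, and vectors of norm one whose images tend to zero. We pass to subsequences freely.

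\medskip

(i) Suppose that $\|(\psi,t)\|=1$ and $\mathcal L_1(\psi,t)\to0$. Let $\psi\rightharpoonup\bar\psi$ in $H^1$ and $t\to\bar t$. Since $P_0\to0$ locally uniformly, $L_1^0\bar\psi+\bar tU_1=0$ and $\int U_1\bar\psi=0$. The vector $\int\psi\nabla U_1$ is fixed by the symmetries, so it vanishes, and $\int\bar\psi\nabla U_1=0$. By nondegeneracy $\bar\psi=\bar tY_1$, and \eqref{Y} gives $\bar t=0$ and $\bar\psi=0$. Testing the equation with $\psi$ and using $P_0\ge0$, we obtain
\[
\int\bigl(|\nabla\psi|^2+\kappa_1^2\psi^2\bigr)\le3\beta_{11}\int U_1^2\psi^2+o(1)\to0,
\]
a contradiction.

\medskip

(ii) Suppose that $\|(\phi,t,c)\|=1$ and $\mathcal L_j(\phi,t,c)\to0$. Let $\sqrt m\,t\to\bar t$ and $\sqrt m\,c\to\bar c$. For each $a\in\A$ set $\varphi_a:=\sqrt m\,\phi(\cdot+y_{(a,0)})$. The $m$ balls $D_p$, $p\in a$, are disjoint and are permuted by the rotations. Hence the $H^2$ norm of $\varphi_a$ on $B(0,\frac9{20}d_{a,1})$ is at most $1$. So $\varphi_a$ converges weakly in $H^2_{\rm loc}$ to some $\bar\varphi_a\in H^2(\R^3)$, which is even in $y_2$ and $y_3$. For the same reason, the first entry of $\mathcal L_j(\phi,t,c)$, translated and multiplied by $\sqrt m$, tends to zero in $L^2_{\rm loc}$.

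If $a\in\A_i$ with $i\ne j$, we get $(-\Delta+\kappa_j^2-\beta_{ij}U_i^2)\bar\varphi_a=0$, and $\bar\varphi_a=0$ by \eqref{coerc}. If $a\in\A_j$, we get
\[
L_j^0\bar\varphi_a+\bar tU_j+\bar c_a\partial_1U_j=0,
\]
and testing with $\partial_1U_j$ gives $\bar c_a=0$. By symmetry, the other entries of $\mathcal L_j(\phi,t,c)$ equal $\sum_{a\in\A_j}\int U_j\varphi_a$ and $-\int\partial_1U_j\,\varphi_a$. Outside $B(0,\frac9{20}d_{a,1})$, the $L^2$ norm of $U_j$ is $\cO(m^{-9/10})$ by the last formula in the proof of Lemma \ref{basic}, while $\|\varphi_a\|_2\le\sqrt m$. We can therefore pass to the limit:
\[
\sum_{a\in\A_j}\int U_j\bar\varphi_a=0,\qquad\int\partial_1U_j\,\bar\varphi_a=0\quad(a\in\A_j).
\]
Nondegeneracy, evenness and the second relation give $\bar\varphi_a=\bar tY_j$ for $a\in\A_j$. The first relation and \eqref{Y} give $\bar t=0$. Thus all the $\bar\varphi_a$'s vanish.

It follows that $\|tW_j\|_2\to0$ and $\|c_aZ_a\|_2\to0$. Also, for fixed $R$, the $L^2$ norm of $\phi$ on $\bigcup_pB(y_p,R)$ tends to zero. Outside this set, $W_i^2\le\sum_pQ_p^2+H\lesssim e^{-\sigma R}+m^{-2}$. Hence $\|W_i^2\phi\|_2\to0$ for every $i$. So $\|(-\Delta+\kappa_j^2)\phi\|_2\to0$ and $\|(\phi,t,c)\|\to0$, a contradiction.
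\end{proof}

\subsection{Solving (\ref{aux})}

We expand
\begin{equation}\label{S}
S_j=L_j\phi_j+t_jw_j-E_j-N_j-\beta_{1j}\tilde u^2w_j,
\end{equation}
where
\begin{align*}
E_j&:=\beta_{jj}\Bigl(W_j^3-\sum_{p\in\cP_j}Q_p^3\Bigr)+\sum_{i\ne j}\beta_{ij}W_i^2W_j,\\
N_j&:=\beta_{jj}(3W_j\phi_j^2+\phi_j^3)+\sum_{i\ne j}\beta_{ij}(2W_i+\phi_i)\phi_iw_j .
\end{align*}
Write $\phi=(\phi_2,\dots,\phi_k)$. Since $W_j\lesssim1$ and $W_iW_j\le H$ for $i\ne j$, we have the pointwise bounds
\begin{equation}\label{EN}
|E_j|\lesssim H,\qquad|N_j(\phi)-N_j(\phi')|\lesssim(H+|\phi|+|\phi'|)\,|\phi-\phi'|
\quad\text{if }|\phi|,|\phi'|\le1 .
\end{equation}

\begin{proposition}\label{solve}
There is $\delta>0$ such that, for $m$ large, problem \eqref{aux} has a solution which depends continuously on $\br\in\K$ and satisfies
\begin{equation}\label{est}
\|\psi\|_{H^1}+|t_1|\lesssim m^{-\delta},\qquad\|\phi_j\|_{H^2}\lesssim m^{-3/2},\qquad|t_j|\lesssim m^{-2}.
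\end{equation}
Moreover $u\in C^2(\R^3)$ and $0<u(x)\lesssim e^{-\kappa_1|x|/2}$.
\end{proposition}

\begin{proof}
(i) Let $X_1:=(\psi,t_1)$ and $X_j:=(\phi_j,t_j,(c_a)_{a\in\A_j})$. Since $\int U_1^2=\mu_1$ and $\sum_{p\in\cP_j}\int Q_p^2=m\mu_j$, problem \eqref{aux} reads
\begin{align}
\mathcal L_1X_1&=\Bigl(-P_0U_1-(P-P_0)u-t_1\psi+\beta_{11}(3U_1\psi^2+\psi^3),\ -\frac12\int\psi^2\Bigr),\label{fp1}\\
\mathcal L_jX_j&=\Bigl(E_j+N_j-t_j\phi_j+\beta_{1j}\tilde u^2w_j,\ -\frac1{2\sqrt m}\int(H_j+\phi_j^2),\ 0\Bigr),\label{fpj}
\end{align}
where $0\le H_j:=W_j^2-\sum_{p\in\cP_j}Q_p^2\le H$. By Proposition \ref{linear}, this is a fixed point problem $X=\mathcal T(X)$ for $X=(X_1,\dots,X_k)$. We use the norm
\[
\|X\|_*:=\|X_1\|+\sqrt m\sum_j\|X_j\|
\]
and work in the ball $\|X\|_*\le\varepsilon$, with $\varepsilon\in(0,1)$ to be fixed. In this ball $\|\phi\|_\infty\lesssim m^{-1/2}$, $|t_j|\le m^{-1}$ and $\|w_j\|_6\lesssim m^{1/6}$.

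Let $X,X'$ be two points of the ball. By scaling and H\"older's inequality,
\[
\|P-P'\|_{3/2}\lesssim\sum_j\|w_j+w_j'\|_6\|\phi_j-\phi_j'\|_2\lesssim m^{-1/3}\|X-X'\|_* .
\]
Since $L^{3/2}\cdot L^6\subset L^{6/5}\subset H^{-1}$, the term $(P-P_0)u$ has Lipschitz constant $\cO(m^{-1/3})$. Next, $\|\tilde u\|_6=m^{-1/2}\|u\|_6$, so
\[
\sqrt m\,\|\tilde u^2w_j-\tilde u'^2w_j'\|_2
\lesssim m^{-1/3}\|\psi-\psi'\|_6+m^{-1/2}\|\phi_j-\phi_j'\|_6\lesssim m^{-1/3}\|X-X'\|_* .
\]
The other nonconstant terms in \eqref{fp1} have Lipschitz constant $\cO(\varepsilon)$. By \eqref{EN}, those in \eqref{fpj} contribute $\cO(m^{-1/2})$. Hence $\mathcal T$ is $\frac12$-Lipschitz if $\varepsilon$ is small and fixed and $m$ is large.

\medskip

(ii) We estimate $\mathcal T(0)$. Let $\delta:=\frac12\kappa_1\min_j(\alpha_j-\eta)<\frac1{20}$. By \eqref{kato},
\begin{align*}
\|P_0U_1\|_{H^{-1}}^2&\lesssim\iint\frac{(P_0U_1)(x)(P_0U_1)(z)}{|x-z|}\dd x\dd z\lesssim\int P_0U_1\\
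&\lesssim\frac1m\int\Theta(y)e^{-\kappa_1|y|/m}\dd y\lesssim m^{-2\delta}.
\end{align*}
By Lemma \ref{basic}, $\|E_j\|_2+m^{-1/2}\|H_j\|_1\lesssim m^{-3/2}$. Also $\|\tilde u^2W_j\|_2\le\|\tilde u\|_6^2\|W_j\|_6\lesssim m^{-5/6}$. Therefore $\|\mathcal T(0)\|_*\lesssim m^{-\delta}$. So $\mathcal T$ has a unique fixed point in the ball, and $\|X\|_*\lesssim m^{-\delta}$. For fixed $m$ the contraction depends continuously on $\br$, and so does its fixed point.

\medskip

(iii) We turn to the properties of $u$. The function $P$ is bounded and H\"older continuous, so $u\in H^2\cap C^2$ by elliptic regularity. The negative part of $u$ satisfies $u^-\le|\psi|$. Testing the equation of $u$ with $u^-$ and using $P\ge0$, we get
\[
\|u^-\|_{H^1}^2\lesssim\|u^-\|_4^4\lesssim\|\psi\|_4^2\|u^-\|_{H^1}^2 .
\]
Thus $u^-=0$, and $u>0$ by the strong maximum principle. Set
\begin{equation}\label{G}
\omega:=\sqrt{\lambda_1},\qquad G(x):=\frac{e^{-\omega|x|}}{4\pi|x|},\qquad h:=\beta_{11}G*u^3 .
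\end{equation}
Then
\begin{equation}\label{rep}
u=h-G*(Pu)\le h .
\end{equation}
Since $(-\Delta+\lambda_1)(h-U_1)=\beta_{11}(u^3-U_1^3)-t_1U_1\to0$ in $L^2$, we have $h\to U_1$ in $H^2$, hence uniformly. As $-\Delta h+\lambda_1h\le\beta_{11}h^3$, it follows that $-\Delta h+\frac14\kappa_1^2h\le0$ outside a fixed ball. By comparison, $u\le h\lesssim e^{-\kappa_1|x|/2}$.

\medskip

(iv) Now that $\|u\|_\infty\lesssim1$, we have the better bound $\|\tilde u^2w_j\|_2\lesssim m^{-2}\|w_j\|_2\lesssim m^{-3/2}$. Going back to \eqref{fpj}, we find
$\sum_j\|X_j\|\lesssim m^{-3/2}+m^{-1/2}\sum_j\|X_j\|$. This completes the proof of \eqref{est}.
\end{proof}

\section{The radii of the rings}\label{s3}

In this section $u$ and $w_j$ are given by Proposition \ref{solve}, and $\omega,G,h$ by \eqref{G}. The map $F=(F_a)_{a\in\A}$ is continuous on $\K$. We set
\[
g(r):=\frac{e^{-\kappa_1r}}r,\qquad g_a:=g(r_a).
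\]
By \eqref{eta} and \eqref{est},
\begin{equation}\label{g}
g_a\ge m^{-1/10},\qquad e^{-\omega r}=(1+o(1))e^{-\kappa_1r}\quad\text{for }0\le r\lesssim\ell .
\end{equation}

\subsection{The first component near the spikes}

In the original variables, $D_p$ becomes the ball $B_p:=m^{-1}D_p$, with centre $\xi_p$ and radius $\cO(\ell/m)$. We split
\[
P=\sum_pP_p+P_*,\qquad P_p(x):=m^2|\beta_{1j}|Q_p^2(mx)\mathbf 1_{B_p}(x)\quad\text{for }p\in\cP_j .
\]
Note that $\sum_pP_p\le P_0$ and $\int P_p\asymp1/m$. By \eqref{H}, $P_*(x)=m^2f(mx)$ with $|f|\lesssim m^{-9/5}\Theta+|\phi|$. So $\|f\|_2+\|f\|_\infty\lesssim m^{-13/10}$, by \eqref{est}. Since $G+|\nabla G|\lesssim|x|^{-2}$ and $|x|^{-2}\in L^1+L^2$, we obtain
\begin{equation}\label{Pstar}
\bigl\|(G+|\nabla G|)*|P_*|\bigr\|_\infty\lesssim m\bigl(\|f\|_2+\|f\|_\infty\bigr)\lesssim m^{-3/10}.
\end{equation}
Together with \eqref{rep}, \eqref{kato} and $\|\nabla h\|_\infty\lesssim\|\nabla G\|_1\lesssim1$, this gives
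\begin{equation}\label{grad}
\|\nabla u\|_\infty\lesssim m .
\end{equation}
We also record a consequence of \eqref{g} and of $|x|\le|x-z|+|z|$:
\begin{equation}\label{tri}
e^{-\omega|x-z|}g_b\lesssim g_a\qquad\text{for }x\in B_p,\ z\in B_{p'},\ p\in a,\ p'\in b .
\end{equation}

\begin{lemma}\label{near}
If $p\in a$, then $h\asymp g_a$, $-e_p\cdot\nabla h\asymp g_a$ and $u\asymp g_a$ in $B_p$.
\end{lemma}

\begin{proof}
(i) Let $x\in B_p$. Since $u^3(z)\lesssim e^{-3\kappa_1|z|/2}$ and $\omega\le\frac54\kappa_1$, the region $|z|>\ell^{1/3}$ contributes to $h(x)$ and to $\nabla h(x)$ at most
\[
Ce^{-\omega|x|}\int_{|z|>\ell^{1/3}}\bigl(1+|x-z|^{-2}\bigr)e^{-\kappa_1|z|/4}\dd z=o(g_a).
\]
If $|z|\le\ell^{1/3}$, then $|x-z|=r_a-e_p\cdot z+o(1)$ and $(x-z)/|x-z|=e_p+o(1)$. Hence
\[
h(x)=(M+o(1))g_a,\qquad\nabla h(x)=-(\omega Me_p+o(1))g_a,\qquad
M:=\frac{\beta_{11}}{4\pi}\int e^{\omega e_p\cdot z}u^3\dd z .
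\]
We have $M\asymp1$, by the decay of $u$ and because $0<u\to U_1$ in $H^1$. This proves the first two claims. By \eqref{rep}, it also proves $u\lesssim g_a$.

\medskip

(ii) For the lower bound, set $\zeta:=G*(Ph)\ge0$, $\tau:=\zeta/h$ and $\underline u:=he^{-\tau}$. The function $(h,\zeta)\mapsto he^{-\zeta/h}$ is convex and homogeneous of degree one on $\{h>0\}$. Its partial derivatives are $(1+\tau)e^{-\tau}\le1$ and $-e^{-\tau}$. Therefore
\[
(-\Delta+\lambda_1)\underline u\le(1+\tau)e^{-\tau}\beta_{11}u^3-e^{-\tau}Ph\le\beta_{11}u^3-P\underline u .
\]
So $(-\Delta+\lambda_1+P)(\underline u-u)\le0$. Both $\underline u$ and $u$ vanish at infinity, and the maximum principle gives $u\ge he^{-\zeta/h}$. For $x\in B_p$, step (i), \eqref{tri}, \eqref{Pstar}, \eqref{kato} and \eqref{g} yield
\[
\zeta(x)\lesssim g_a\int\frac{P_0(z)}{|x-z|}\dd z+m^{-3/10}\lesssim g_a .
\]
Hence $\zeta/h\lesssim1$ in $B_p$, which completes the proof.
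\end{proof}

Consequently, the densities $\rho_p:=P_pu\ge0$ are supported in $\overline{B_p}$ and satisfy
\begin{equation}\label{charge}
\int\rho_p\asymp\frac{g_a}m\qquad\text{for }p\in a .
\end{equation}

\subsection{The reduced equations}

For $a,b\in\A$ we define
\[
I_{ab}:=-\sum_{p\in a}\sum_{p'\in b}\iint\rho_p(x)\rho_{p'}(z)\,e_p\cdot\nabla G(x-z)\dd x\dd z .
\]

\begin{proposition}\label{force}
For $a\in\A_j$ and $\br\in\K$ we have
\[
F_a=T_a-R_a+\sum_{b\in\A}I_{ab}+o(g_a^2),
\]
where
\begin{equation}\label{TR}
R_a\asymp g_a^2,\qquad T_a\asymp\ell\,m^2e^{-2r_a/\alpha_j}\,g_a^2 .
\end{equation}
\end{proposition}

\begin{proof}
We multiply \eqref{S} by $m^2Z_a$ and integrate. We shall show that all the errors are $\cO(m^{-3/10})$, which is $o(g_a^2)$ by \eqref{g}. Recall that $\|H\|_1\lesssim m^{-1}$, $\|H\|_2\lesssim m^{-3/2}$, $\|Z_a\|_2\lesssim\sqrt m$ and $\|Z_a\|_\infty\lesssim1$.

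\medskip

(i) \emph{The negligible terms.} We have $|Z_p|\lesssim Q_p$ and $(-\Delta+\kappa_j^2-3\beta_{jj}Q_p^2)Z_p=0$ for $p\in a$. Hence
\begin{equation}\label{WZ}
|L_jZ_a|\lesssim H,\qquad
\Bigl\|w_jZ_a-\sum_{p\in a}Q_pZ_p\Bigr\|_1\lesssim\|H\|_1+\|\phi_j\|_2\|Z_a\|_2\lesssim m^{-1}.
\end{equation}
Since $\int Q_pZ_p=0$, we deduce from \eqref{EN} and \eqref{est} that
\[
m^2\Bigl|\int(L_j\phi_j+t_jw_j-N_j)Z_a\Bigr|
\lesssim m^2\bigl(\|H\|_2\|\phi\|_2+m^{-1}|t_j|+\|\phi\|_2^2\bigr)\lesssim m^{-1}.
\]

(ii) \emph{The attraction between neighbours.} The product $E_jZ_a$ is a combination of terms $Z_pQ_{p_1}Q_{p_2}Q_{p_3}$, with $p\in a$ and $p_1,p_2,p_3$ not all equal. Unless two of $p_1,p_2,p_3$ equal $p$, no index occurs three times, and the four indices can be arranged in two pairs of distinct indices. The sum of all the terms of the latter kind is $\cO(H^2)$. Thus
\[
-m^2\int E_jZ_a=-m^2\sum_{p\in a}\ \sum_{p'\in\cP_j\setminus\{p\}}3\beta_{jj}\int Q_p^2Z_pQ_{p'}+\cO(m^{-1}).
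\]
Let $\Psi(d):=\beta_{jj}\int U_j^3(y)U_j(de_0-y)\dd y$, so that $\beta_{jj}\int Q_p^3Q_{p'}=\Psi(|y_p-y_{p'}|)$. Differentiating with respect to $y_p$ in the direction $e_p$, we get
\[
3\beta_{jj}\int Q_p^2Z_pQ_{p'}=\Psi'(|y_p-y_{p'}|)\,\frac{e_p\cdot(y_p-y_{p'})}{|y_p-y_{p'}|}.
\]
As $d\to\infty$, the function $de^{\kappa_jd}\partial_1U_j(de_0-y)$ converges pointwise to a negative multiple of $e^{\kappa_jy_1}$, and it is bounded by $C(1+|y|)e^{\kappa_j|y|}$. By dominated convergence, $-\Psi'(d)\asymp e^{-\kappa_jd}/d$ for large $d$. So the spikes $p'\notin a$ contribute $\cO(m^4e^{-\kappa_j\sqrt m})$. If $p'\in a$ is $n$ steps away from $p$, the last fraction equals $d_{a,n}/(2mr_a)$. By \eqref{sum}, these spikes contribute
\[
T_a:=-\frac{m^2}{2r_a}\sum_{n=1}^{m-1}d_{a,n}\Psi'(d_{a,n})\asymp\frac{m^2}{r_a}e^{-2\pi\kappa_jr_a}.
\]
Since $\pi\kappa_j=\kappa_1+1/\alpha_j$ and $r_a\asymp\ell$, this is the second estimate in \eqref{TR}.

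\medskip

(iii) \emph{The coupling with the first component.} We use \eqref{WZ} and $\|u\|_\infty\lesssim1$, and then integrate by parts, noting that $Q_pZ_p=-\frac12e_p\cdot\nabla(Q_p^2)$:
\begin{align*}
-m^2\beta_{1j}\int\tilde u^2w_jZ_a&=|\beta_{1j}|\sum_{p\in a}\int u^2(y/m)\,Q_pZ_p\dd y+\cO(m^{-1})\\
&=\frac{|\beta_{1j}|}m\sum_{p\in a}\int Q_p^2(y)\,(u\,e_p\cdot\nabla u)(y/m)\dd y+\cO(m^{-1})\\
&=\sum_{p\in a}\int\rho_p\,e_p\cdot\nabla u\dd x+\cO(m^{-4/5}).
\end{align*}
In the last step the integrals outside $D_p$ were estimated by \eqref{H} and \eqref{grad}. By \eqref{rep} and \eqref{Pstar},
\[
\nabla u=\nabla h-\sum_{p'}\nabla G*\rho_{p'}+\cO(m^{-3/10})\qquad\text{uniformly in }\R^3 .
\]
Hence, by \eqref{charge}, the coupling term equals $-R_a+\sum_bI_{ab}+\cO(m^{-3/10})$, where
\[
R_a:=-\sum_{p\in a}\int\rho_p\,e_p\cdot\nabla h .
\]
Finally, $R_a\asymp g_a^2$ by Lemma \ref{near} and \eqref{charge}.
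\end{proof}

The next lemma shows that the terms $I_{ab}$ almost cancel in pairs, are negligible for distant rings, and are large and of a definite sign for very close rings.

\begin{lemma}\label{inter}
Let $\br\in\K$ and $a,b\in\A$.
\begin{itemize}
\item[(i)] $|I_{ab}+I_{ba}|\lesssim g_ag_b/\ell$. This includes the case $a=b$.
\item[(ii)] If $|r_a-r_b|\ge1$, then $|I_{ab}|\lesssim g_a^2\,(\log\ell)/\ell$.
\item[(iii)] If $r_a>r_b$, then $I_{ab}\ge0$. If $r_a-r_b=m^{-1/2}$, then $I_{ab}\ge c\,g_a^2\sqrt m/\ell$ for a constant $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in a$ and $p'\in b$ be distinct, and let $x\in B_p$, $z\in B_{p'}$. The radii of the two balls add up to at most $\frac9{10}|\xi_p-\xi_{p'}|$. Hence
\begin{equation}\label{dist}
|x-z|\asymp|\xi_p-\xi_{p'}|\asymp|r_a-r_b|+\ell\,|e_p-e_{p'}| .
\end{equation}
Also, $|e_n-e_0|\asymp n/m$ for $1\le n\le m/2$.

\medskip

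(i) Since $\nabla G$ is odd and integrable,
\[
I_{ab}+I_{ba}=-\sum_{p\in a}\sum_{p'\in b}\iint\rho_p(x)\rho_{p'}(z)\,(e_p-e_{p'})\cdot\nabla G(x-z)\dd x\dd z .
\]
The terms with $e_p=e_{p'}$ vanish. For the others we use $|\nabla G|\lesssim|x|^{-2}$, \eqref{dist} and \eqref{charge}:
\[
|I_{ab}+I_{ba}|\lesssim\frac{g_ag_b}{m^2}\,m\sum_{n=1}^{m-1}\frac1{\ell^2|e_n-e_0|}
\lesssim g_ag_b\frac{\log m}{\ell^2}=\frac{g_ag_b}\ell .
\]

(ii) Here $|x-z|\ge\frac12$, so $|\nabla G(x-z)|\lesssim e^{-\omega|x-z|}/|x-z|$. By \eqref{tri}, \eqref{charge} and \eqref{dist},
\[
|I_{ab}|\lesssim\frac{g_a^2}{m^2}\,m\sum_{n=0}^m\frac1{1+\ell n/m}\lesssim g_a^2\,\frac{\log\ell}\ell .
\]

(iii) If $r_a>r_b$, then $r_a-r_b\ge m^{-1/2}$. Since $e_p\cdot\xi_{p'}\le r_b$, we have
\[
e_p\cdot(x-z)\ge r_a-r_b-C\ell/m\ge\tfrac12m^{-1/2}.
\]
As $G$ is radially decreasing, $-e_p\cdot\nabla G(x-z)>0$, and all the terms of $I_{ab}$ are positive. Now let $r_a-r_b=m^{-1/2}$. For each $p\in a$ there are at least $c\sqrt m/\ell$ spikes $p'\in b$ with $|\xi_p-\xi_{p'}|\le2m^{-1/2}$. For these, $|x-z|\le3m^{-1/2}$ and so $-e_p\cdot\nabla G(x-z)\ge cm$. Since $g_a\asymp g_b$, we conclude from \eqref{charge} that, with a smaller $c>0$,
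\[
I_{ab}\ge c\cdot m\cdot\frac{\sqrt m}\ell\cdot m\cdot\frac{g_a^2}{m^2}=c\,g_a^2\frac{\sqrt m}\ell .\qedhere
\]
\end{proof}

\subsection{Solving (\ref{red})}

\begin{proposition}\label{radii}
For $m$ large there exists $\br\in\K$ such that $F(\br)=0$. Moreover $r_a/\ell\to\alpha_j$ as $m\to\infty$, for every $a\in\A_j$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\K$. By Brouwer's theorem, the map $\br\mapsto\Pi(\br+F(\br))$ has a fixed point $\br\in\K$. It satisfies the Hartman--Stampacchia inequality
\begin{equation}\label{vi}
F(\br)\cdot(\br'-\br)\le0\qquad\text{for all }\br'\in\K .
\end{equation}
We show that all the inequalities in \eqref{K} are strict at $\br$. Then $\br$ is an interior point, and $F(\br)=0$.

Divide each $\A_j$ into \emph{clusters}, that is, maximal sets of consecutive rings whose successive radii differ by less than $1$. Fix a cluster $\mathcal C\subset\A_j$. Its radii differ from one another by less than $q_j$, so $g_a\asymp g_{\mathcal C}:=\max_{b\in\mathcal C}g_b$ for $a\in\mathcal C$. They differ by at least $1$ from all the other radii, including those of the other components. By Proposition \ref{force} and Lemma \ref{inter}(i),(ii), for every $\mathcal D\subset\mathcal C$ we have
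\begin{equation}\label{cluster}
\sum_{a\in\mathcal D}F_a=\sum_{a\in\mathcal D}(T_a-R_a)+\sum_{a\in\mathcal D}\ \sum_{b\in\mathcal C\setminus\mathcal D}I_{ab}+o(g_{\mathcal C}^2).
\end{equation}

(i) Suppose that the smallest radius in $\mathcal C$ equals $(\alpha_j-\eta)\ell$. By \eqref{TR}, $T_a\asymp\ell m^{2\eta/\alpha_j}g_{\mathcal C}^2$ for $a\in\mathcal C$. So \eqref{cluster} gives $\sum_{a\in\mathcal C}F_a>0$. Increasing all the radii of $\mathcal C$ by the same small amount, we remain in $\K$. This contradicts \eqref{vi}.

\medskip

(ii) Suppose that the largest radius in $\mathcal C$ equals $(\alpha_j+\eta)\ell$. Then $T_a\asymp\ell m^{-2\eta/\alpha_j}g_{\mathcal C}^2=o(g_{\mathcal C}^2)$ for $a\in\mathcal C$, and so $\sum_{a\in\mathcal C}F_a<0$. Decreasing all the radii of $\mathcal C$ by the same small amount, we again contradict \eqref{vi}.

\medskip

(iii) Suppose that $r_{a_0}-r_{b_0}=m^{-1/2}$ for two rings $a_0,b_0\in\mathcal C$. Let $\mathcal D:=\{a\in\mathcal C:r_a\ge r_{a_0}\}$. By Lemma \ref{inter}(iii), all the terms $I_{ab}$ in \eqref{cluster} are nonnegative, and one of them is $I_{a_0b_0}$. Since $T_a>0$,
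\[
\sum_{a\in\mathcal D}F_a\ge\Bigl(c\frac{\sqrt m}\ell-C\Bigr)g_{\mathcal C}^2>0 .
\]
By step (ii), we remain in $\K$ if we increase all the radii of $\mathcal D$ by the same small amount. This contradicts \eqref{vi}.

\medskip

Hence $F(\br)=0$. Taking $\mathcal D=\mathcal C$ in \eqref{cluster} and using \eqref{TR}, we now find $\ell m^2e^{-2r_a/\alpha_j}\asymp1$ for $a\in\mathcal C$. Therefore $r_a=\alpha_j\ell+\cO(\log\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With the radii given by Proposition \ref{radii}, the functions \eqref{ansatz} solve \eqref{sys}--\eqref{mass}, and $v_1>0$. We prove that $w_j>0$. Let $\zeta:=w_j^-$, so that $\zeta\le|\phi_j|=o(1)$ uniformly. Testing $S_j=0$ with $\zeta$ and using $\beta_{1j}<0$, we obtain
\begin{equation}\label{neg}
\int\bigl(|\nabla\zeta|^2+\kappa_j^2\zeta^2\bigr)\le\sum_{i\ne j}\beta_{ij}^+\int w_i^2\zeta^2+o(1)\int\zeta^2 .
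\end{equation}
Choose $\chi_p\in C_c^\infty(D_p)$ with $0\le\chi_p\le1$, $|\nabla\chi_p|\lesssim1/\ell$, and $\chi_p=1$ on the concentric ball of half the radius. By Lemma \ref{basic}, \eqref{est} and the decay of $U_i$,
\[
w_i^2\le\sum_{p\in\cP_i}\chi_p^2Q_p^2+o(1)\qquad\text{uniformly in }\R^3 .
\]
We apply \eqref{coerc}, translated by $y_p$, to each $\chi_p\zeta$. Since the balls $D_p$ are disjoint, the right-hand side of \eqref{neg} is at most $\theta+o(1)$ times the left-hand side. Hence $\zeta=0$, and $w_j>0$ by the strong maximum principle.

Statements (i) and (ii) follow from \eqref{ansatz}, \eqref{est} and Proposition \ref{radii}. The set $\{w_j>\frac12U_j(0)\}$ contains the points $y_p$, $p\in\cP_j$, and is contained in disjoint balls of fixed radius centred at them. So $v_j$ is not radial about any point. Finally, by \eqref{poho}, $J(\mathbf v)=\frac12m^2\sum_j\kappa_j^2\mu_j+\cO(1)\to+\infty$.
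\end{proof}

\appendix
\section{The attractive case and the critical dimension}\label{app}

Here the indices range over $\{1,\dots,k\}$ again.

\begin{proof}[Proof of Proposition \ref{sharp}(i)]
Constants depend only on the $\beta_{ij}$'s. A positive $H^1$ solution is smooth and vanishes at infinity. Each $\lambda_i$ is positive: otherwise $v_i$ would be superharmonic, so that $v_i\ge c/|x|$ at infinity and $v_i\notin L^2$. By the moving plane theorem of Busca and Sirakov \cite{busi}, when all the $\lambda_i$'s and $\beta_{ij}$'s are positive, the components of a positive decaying solution of \eqref{sys} are radial and decreasing about a common point. We take this point as the origin.

Relabel the components so that $\lambda_1=\max_i\lambda_i$. The function $\mathbf w(y):=\lambda_1^{-1/2}\mathbf v(\lambda_1^{-1/2}y)$ solves \eqref{sys} with frequencies $\nu_i\in(0,1]$, $\nu_1=1$, and $\int w_1^2=\mu_1\sqrt{\lambda_1}$. By \eqref{poho}, it is enough to bound $\int w_1^2$.

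Let $V:=\sum_j\beta_{1j}w_j^2\asymp|\mathbf w|^2$. Testing the first equation with $\zeta^2/w_1$, $\zeta\in C_c^\infty$, gives $\int V\zeta^2\le\int(|\nabla\zeta|^2+\zeta^2)$. Hence $\int_{B(0,1)}|\mathbf w|^2\lesssim1$ and, by monotonicity, $|\mathbf w(r)|\lesssim1$ for $r\ge1$. We claim that $V(R)\le\frac34$ for some $R\ge1$ independent of the solution. Granting this, comparison gives $w_1(r)\lesssim e^{-(r-R)/2}$ for $r\ge R$, and the proof is complete.

To prove the claim, consider
\[
\mathcal H(r):=\frac12\sum_i\bigl(w_i'^2-\nu_iw_i^2\bigr)+\frac14\sum_{i,j}\beta_{ij}w_i^2w_j^2 .
\]
We have $\mathcal H'=-\frac2r|\mathbf w'|^2\le0$ and $r^2\mathcal H\in L^1(0,\infty)$, so $\mathcal H\ge0$. Suppose that $V(R_n)>\frac34$ along a sequence of solutions, with $R_n\to\infty$. The components are bounded and monotone on $[R_n/2,R_n]$. So this interval contains a unit interval on which their oscillations are all $\cO(1/R_n)$. By the radial equations, a subsequence of the translates to $[0,1]$ converges in $C^2$ to a constant $\bar{\mathbf w}\ne0$, with $\bar\nu_i\bar w_i=\sum_j\beta_{ij}\bar w_i\bar w_j^2$ and $\bar\nu_i=\lim\nu_i$. On these intervals $\mathcal H\to-\frac14\sum_{i,j}\beta_{ij}\bar w_i^2\bar w_j^2<0$, a contradiction.
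\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(ii)]
Let $\Sigma\subset(0,\infty)^k$ be the set of the mass vectors of solutions with positive frequencies. It is a continuous image of a Borel subset of a separable Hilbert space, hence it is Lebesgue measurable. It thus suffices to show that $\{t>0:t\hat\mu\in\Sigma\}$ is a null set for each $\hat\mu\in(0,\infty)^k$. On $(0,\infty)^k\times H^1(\R^2)^k$ consider the $C^\infty$ function
\[
\Lambda(\lambda,\mathbf v):=\frac{2J(\mathbf v)+\sum_i\lambda_i\int v_i^2}{\sum_i\lambda_i\hat\mu_i}.
\]
Let $(\lambda,\mathbf v)$ be a solution with masses $t\hat\mu$. For $N=2$ the Pohozaev identity gives $J(\mathbf v)=0$, so $\Lambda(\lambda,\mathbf v)=t$. At this point $\partial_{\mathbf v}\Lambda=0$, and $\partial_{\lambda_i}\Lambda$ is a multiple of $\int v_i^2-\Lambda\hat\mu_i=0$. Hence $t$ is a critical value of $\Lambda$.

At a critical point, the Hessian of $\Lambda$ is a self-adjoint compact perturbation of an isomorphism. By the implicit function theorem, the nearby critical points lie on a finite dimensional $C^\infty$ submanifold. They are critical for the restriction of $\Lambda$ to it, so their values form a null set by Sard's theorem. Countably many such neighbourhoods cover the critical set, and the conclusion follows.
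\end{proof}

\end{document}
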